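# Isospectral Robin deformations beyond Diophantine tori, and rigidity of the ellipse without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Topalov proved that the average of $K/\sin\theta$ over a Diophantine invariant torus of the billiard map is constant along weakly isospectral deformations of the Robin function $K$. We weaken the arithmetic and regularity hypotheses in every dimension. On surfaces, every irrational rotation number is allowed. For twisting circles with rational rotation number we obtain a larger invariant, the spectrum of a Hill operator. If the circle is reversible, the sum of $K/\sin\theta$ over each single periodic orbit is invariant. We deduce that a noncircular ellipse carries no nonconstant continuous isospectral family of smooth Robin functions, with no symmetry assumption.

## 1. Results

Let $(X,g)$ be a smooth compact Riemannian manifold of dimension $n\ge2$, with boundary $\Gamma$ and inward unit normal $\nu$. For a real function $K$ on $\Gamma$, let $\Delta_K$ be the positive Laplacian with boundary condition $\partial_\nu u=Ku$. Let $B$ be the billiard map, defined on an open subset of the open coball bundle $B^*\Gamma$. Put
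$$\sin\theta=\sqrt{1-|\xi|^2},\qquad \widehat K(x,\xi)=K(x)/\sin\theta .$$

A family $K_t$, $0\le t\le1$, is *isospectral* if $\operatorname{Spec}\Delta_{K_t}$ is independent of $t$. It is *weakly isospectral with exponent $d>1/2$* if, above a fixed energy, all these spectra lie in a fixed union of intervals $[a_k,b_k]$ with
$$a_k\to\infty,\qquad b_k-a_k\to0,\qquad a_{k+1}-b_k\ge c\,b_k^{-d}.$$
This is condition (H₁)–(H₂) of [PT]. Isospectral families satisfy it for every $d>n/2$ [PT, Lemma 2.2].

A *Kronecker torus* is an embedded torus $\Lambda\subset B^*\Gamma$ on which an iterate $B^m$ is smoothly conjugate to a translation of $\mathbb R^{n-1}/\mathbb Z^{n-1}$ by a vector $\omega$. Write $\mathcal L=\bigcup_jB^j\Lambda$. If the translation is minimal, $\mathcal L$ carries a unique $B$-invariant probability measure $\mu$.

### Previous results

The main theorem of Popov and Topalov [PT, Theorem 1.1] assumes that $\omega$ is Diophantine with exponent $\tau>n-1$, and that $K_t$ is weakly isospectral and continuous in $C^\ell$, where
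$$\ell>([2d]+1)(\tau+2)+2n+(n-1)/2 .$$
It concludes that
$$\int_{\mathcal L}\widehat K_t\,d\mu\quad\text{is independent of }t. \tag{1}$$
Their later paper [PT2] treats deformations of the metric, again on Diophantine tori.

For the ellipse, Guillemin and Melrose [GM] proved that the spectrum determines $K$ among functions invariant under both reflections. Under the same symmetry, [PT, Corollary 1.4] gives rigidity for Liouville tables, and Vig [V] gives infinitesimal rigidity when the ellipse also varies. Hezari [H] needs only one reflection, but works on generic nearly circular domains, a class that excludes ellipses. The possibility of removing the symmetries is raised without proof in [PT, §5.2]. I know of no later result that does so.

### New results

Let $\tau\ge1$. We say that $\omega$ satisfies $(U_\tau)$ if there are $c>0$ and **some sequence** $Q\to\infty$ such that
$$\operatorname{dist}(k\cdot\omega,\mathbb Z)\ge cQ^{-\tau}\qquad(k\in\mathbb Z^{n-1},\ 0<|k|\le Q).$$
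The Diophantine condition requires this for all $Q$. For $n=2$, every irrational number satisfies $(U_1)$. Indeed, if $q_j$ are its continued fraction denominators, then $\operatorname{dist}(k\omega,\mathbb Z)>1/(2q_j)$ for $0<k<q_j$.

**Theorem A.** *Let $\Lambda$ be a Kronecker torus satisfying $(U_\tau)$. Let $K_t$ be weakly isospectral with exponent $d$ and continuous in $C^\ell(\Gamma,\mathbb R)$, where*
$$\ell>2d(\tau+2).$$
*Then (1) holds. In particular, for $n=2$ it holds for every irrational rotation number if $\ell>6d$.*

This contains [PT, Theorem 1.1]. For isospectral families on surfaces it requires $\ell>6$, whereas [PT] requires $\ell>3\tau+21/2>27/2$.

Now let $n=2$. Call an embedded circle $\Lambda\subset B^*\Gamma$ *resonant* if all its points have the same minimal period $q$. Call it *twisting* if moreover $dB^q\ne\mathrm{Id}$ at each of its points. Then $\Lambda$ is locally the whole fixed set of $B^q$, so the circles $B^j\Lambda$ are equal or disjoint. The periodic orbits in $\mathcal L$ form a circle $\mathcal Y=\mathcal L/B$ and have a common length $L$. Define
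$$W_K(y)=\sum_{\varrho\in y}\widehat K(\varrho),\qquad y\in\mathcal Y .$$
Call $\Lambda$ *reversible* if $\mathfrak r(x,\xi)=(x,-\xi)$ preserves $\mathcal L$ and reverses the orientation of $\mathcal Y$.

**Theorem B.** *Let $\Lambda$ be a twisting resonant circle. There are a coordinate $y\in\mathbb R/T\mathbb Z$ on $\mathcal Y$, a sign $\pm$ and a smooth real function $V_0$ such that the following holds for every weakly isospectral family continuous in $C^\infty(\Gamma,\mathbb R)$.*

1. *The discriminant of the Hill operator $-\partial_y^2\pm(V_0+4W_{K_t}/L)$ is independent of $t$. In particular, so is $\int W_{K_t}\,dy$.*
2. *If $\Lambda$ is reversible, then $W_{K_t}=W_{K_0}$. Thus (1) holds for every $B$-invariant probability measure on $\mathcal L$.*

**Theorem C.** *Let $X\subset\mathbb R^2$ be bounded by any noncircular ellipse. Every isospectral family $K_t$ that is continuous in $C^\infty(\Gamma,\mathbb R)$ is constant.*

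Rotating a Robin function on the disc shows that Theorem C fails there, and that Theorem B(2) fails without reversibility.

Trapping continuous quasi-eigenvalues between spectral gaps is the idea of [PT]. Hill operators attached to rational directions appear in the work of Eskin, Ralston and Trubowitz on flat tori [ERT]. The key point here is that on a reversible circle the Hill potential is even for *every* $K$, so Borg's uniqueness theorem applies.

The orbits of an ellipse with hyperbolic caustics supply such circles. They confine $K_t-K_0$ to a finite-dimensional space (§5), which higher-order invariants then eliminate (§6). In a similar spirit, [H] eliminates a one-dimensional kernel with a heat invariant.

## 2. From amplitudes to eigenvalues

Let $\mathcal L$ be a compact embedded Lagrangian submanifold of the domain of $B$, with $B\mathcal L=\mathcal L$. We work at energies $E=h^{-2}+z$, where $h\to0$ and $z\in\mathbb C$ is bounded. Unmarked norms are $L^2$ norms. We use two standard constructions.

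**The outgoing parametrix** [PT, §3.1 and Appendix A.1]. There is an operator $H:L^2(\Gamma)\to C^\infty(X)$ such that, for $f$ microlocalized near $\mathcal L$ and modulo $O(h^\infty)$,
$$(\Delta-E)Hf=0,\qquad Hf|_\Gamma=f+Gf,\qquad h\partial_\nu Hf=i(S^+f-S^-Gf), \tag{2}$$
and $\|Hf\|\ge c\|f\|$. Here $S^\pm$ are classical semiclassical pseudodifferential operators with principal symbol $\sin\theta$. The Fourier integral operator $G$ quantizes $B$. After conjugation by $\sqrt{\sin\theta}$, its principal symbol consists only of the action and Maslov factors.

Cutting off the amplitude of $H$ a short distance along the rays gives an operator $H^0$ with
$$H^0f|_\Gamma=f,\qquad h\partial_\nu H^0f=iS^+f,\qquad \|H^0f\|+h\|(\Delta-E)H^0f\|\le C\|f\|. \tag{3}$$

We treat $z$ as a lower-order term in the transport equations, so each symbol coefficient is polynomial in $z$. Since $\sqrt E=h^{-1}+hz/2+\cdots$, it first enters $S^\pm$ at order $h^2$. It first enters $G$ through a factor $1+ihz\,\mathsf l/2$, where $\mathsf l$ is the length of the arriving chord.

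**Maslov's canonical operator** [MF], [D]. An *amplitude* is a half-density on $\mathcal L$ with values in the flat Hermitian line bundle defined by the action $h^{-1}\int\xi\,dx$ and the Maslov class. Let $J$ be multiplication by $(\sin\theta)^{-1/2}$ followed by the canonical operator. It is uniformly bounded in $L^2$, and $Ja$ is microlocalized on $\mathcal L$.

Let $U$ be the unitary transport of amplitudes along chords. In flat frames it is push-forward by $B$ times a locally constant phase. Stationary phase gives expansions
$$S^\pm J\sim J\mathbf S^\pm,\qquad KJ\sim J\mathbf K,\qquad GJ\sim J\mathbf GU,\qquad J^*J\sim\mathbf C . \tag{4}$$
The bold letters are formal series in $h$, with leading terms $\sin\theta$, $K$, $1$ and $1/\sin\theta$ respectively. The coefficient of $h^j$ is a differential operator of order at most $2j$, independent of $h$ in flat frames. In $\mathbf Ka$ it is bilinear in $(K,a)$, with at most $2j$ derivatives in total. The remainder after $N$ terms is $O(h^N)$ times norms involving at most $2N+c_n$ derivatives in total (see [Hö, Theorem 7.7.5]).

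Define the formal series
$$M=(\mathbf S^++ih\mathbf K)^{-1}(\mathbf S^--ih\mathbf K)\,\mathbf GU=\Big(1+\sum_{j\ge1}h^jM_j(z,K)\Big)U .$$
It makes sense for complex $K$ too. Every factor $K$ comes with a factor $h$, which gives three properties.

- **(M1)** The coefficients of $M_j$ are polynomial in $z$ and in the derivatives of $K$. A term of degree $r$ in $K$ has $r\le j$ and contains at most $2(j-r)$ derivatives, on $K$ and the amplitude together.
- **(M2)** $M_1=M_1^0+\frac i2z\,\mathsf l-2i\widehat K$, with $M_1^0$ independent of $z$ and $K$.
- **(M3)** Call the *top part* of such a series the sum of the terms whose degree in $K$ equals the power of $h$. Taking top parts respects sums, products and inverses. The top part of $M$ is $\dfrac{1-ih\widehat K}{1+ih\widehat K}\,U$.

A superscript $[N]$ denotes truncation after $h^N$.

**Proposition 1.** *Fix $0\le\gamma<1/2$ and $p>0$, and let $N$ be large enough. Let $K$ be real and uniformly bounded. Let $\widetilde K$ and $a$ be smooth, possibly depending on $h$, with*
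$$\|\widetilde K\|_{C^s}+\|a\|_{H^s}\le C_sh^{-\gamma s}\quad(s\ge0),\qquad\|a\|\ge c .$$
*Put*
$$\epsilon=h^{-1}\|(M^{[N]}(z,\widetilde K)-1)a\|+h^{-1/2}\|K-\widetilde K\|_\infty+h^p .$$
*If $\epsilon\to0$, then $\operatorname{dist}(E,\operatorname{Spec}\Delta_K)\le C\epsilon$.*

*Proof.* Let $b=(M^{[N]}-1)a$ and $u=HJa+H^0Jb$. By (2)–(4),
$$\|u\|\ge c',\qquad \|u\|_\Gamma\le C,\qquad \|(\Delta-E)u\|\le C\epsilon .$$
Moreover,
$$h(\partial_\nu u-\widetilde Ku)=i\big[(S^++ih\widetilde K)JM^{[N]}a-(S^--ih\widetilde K)GJa\big]+O(h^\infty).$$
The formal expansion of the bracket vanishes through order $N$, so the bracket is $O(h^{(1-2\gamma)N-C_n})$. For large $N$ this gives $h^{-1/2}\|\partial_\nu u-Ku\|_\Gamma\le C\epsilon$.

Let $\delta=\min(1,\operatorname{dist}(E,\operatorname{Spec}\Delta_K))$, and suppose $\delta>0$. Then $v=(\Delta_K-\bar E)^{-1}u$ satisfies $\|v\|+h\|v\|_{H^1}\le C\|u\|/\delta$. The trace inequality $\|v\|_\Gamma^2\le C\|v\|\|v\|_{H^1}$ and Green's formula give
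$$\|u\|^2=\langle(\Delta-E)u,v\rangle-\langle\partial_\nu u-Ku,v\rangle_\Gamma\le C\epsilon\|u\|/\delta .$$
Hence $\delta\le C\epsilon$. ∎

**Lemma 2.** *Let $\mathcal D_h(z,t)$ be holomorphic in $z$ near a fixed closed disc and continuous in $(z,t)$, with $t$ in an interval. Suppose it has no zeros on the boundary circle and at most two inside. Suppose each of these zeros satisfies $\operatorname{dist}(h^{-2}+z,\operatorname{Spec}\Delta_{K_t})\le\epsilon_h$. As $t$ varies, the sum of the zeros and the sum of their squares change by*

- *$o(1)$, if the family is weakly isospectral and $\epsilon_h=o(h^{2d})$;*
- *$O(h^{-n}\epsilon_h)$, if it is isospectral.*

*Proof.* The numbers $h^{-2}+z$ lie in the complex $\epsilon_h$-neighbourhood of a fixed set, namely $\bigcup[a_k,b_k]$ or the common spectrum. By Rouché's theorem, the number of them in each component is independent of $t$.

In the first case the gaps near $h^{-2}$ have length at least $ch^{2d}$, so the components have diameter $o(1)$. In the second case Weyl's law bounds their diameter by $O(h^{-n}\epsilon_h)$. ∎

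## 3. Proof of Theorem A

**Coordinates.** Condition $(U_\tau)$ makes the translation minimal, so the tori $B^j\Lambda$ are equal or disjoint. We may assume that $m$ is the least period of $\Lambda$. Indeed, the first return map commutes with $B^m$, so it is a translation by a vector of which $\omega$ is an integer multiple. That vector inherits $(U_\tau)$.

The symplectic form restricts to an exact translation-invariant form on $\Lambda$, hence to zero. So §2 applies. Transport the linearizing coordinate $\phi$ from $\Lambda$ to the other components by $B$.

**Parameters.** Decreasing $\ell$ slightly, assume $\ell\notin\mathbb Z$. Since $\ell>6d$ and $d>1/2$, we can choose
$$2d(\tau+2)<s<\ell,\qquad \frac{2d}s<\delta<\frac1{\tau+2},\qquad \delta<\gamma<\frac12,\qquad \gamma\ell-\frac12>2d .$$
For each $Q$ in $(U_\tau)$ we choose $h^{-1}=Q^{1/\delta}+O(1)$ as follows.

Let $I\in\mathbb R^{n-1}$ be the cohomology class of $\xi\,dx|_\Lambda$. Then $e=e^{ib\cdot\phi}|d\phi|^{1/2}$ is an amplitude on $\Lambda$ whenever $b\in\alpha-I/h+2\pi\mathbb Z^{n-1}$, where $\alpha$ is a fixed Maslov vector. We have $U^me=e^{i\vartheta}e$ with
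$$\vartheta=(\bar L-I\cdot\omega)/h-b\cdot\omega+\text{const},$$
where $\bar L>0$ is the mean total length of $m$ consecutive chords.

Start from $h^{-1}=Q^{1/\delta}$ and a bounded $b$. Increase $h^{-1}$ and let $b$ follow continuously. Then $d\vartheta/d(h^{-1})=\bar L$, so after a bounded change we have $U^me=e$, with $b$ still bounded.

Extend $e$ to a $U$-invariant amplitude on $\mathcal L$ and divide all amplitudes by it. They become functions, $Ua=a\circ B^{-1}$, and (M1) holds with uniform constants.

Let $R=h^{-\gamma}\ge Q$. Smoothing $K_t$ at scale $1/R$ gives a continuous family $\widetilde K_t$ with
$$\|K_t-\widetilde K_t\|_\infty\le CR^{-\ell},\qquad\|\widetilde K_t\|_{C^{\ell+i}}\le C_iR^i .$$

**The amplitude.** Write $M^{[N]}(z,\widetilde K_t)=U+h\mathcal G$. Functions in $C^\ell$ are multipliers of $H^s$. So if $a$ is a trigonometric polynomial of degree at most $Q$ on each component, (M1) gives
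$$\|h^{j-1}M_jUa\|_{H^s}\le Ch^{j-1}(Q^{2j}+R^{2j-2})\|a\|_{H^s},\qquad\|h^{j-1}M_j1\|_{H^s}\le C(hR^2)^{j-1}.$$
Hence $\|\mathcal Ga\|_{H^s}\le CQ^2\|a\|_{H^s}$, and $\mathcal G1=M_11+o(1)$ in $H^s$.

Let $\Pi_Q$ be the orthogonal projection onto those trigonometric polynomials that have $\mu$-mean zero. The eigenvalues $\zeta$ of $U$ at frequency $k$ satisfy $\zeta^m=e^{-2\pi ik\cdot\omega}$. Thus $(U_\tau)$ gives $\|(1-U)^{-1}\Pi_Q\|_{H^s\to H^s}\le CQ^\tau$.

Since $hQ^{\tau+2}\to0$, a Neumann series solves
$$a=1+h(1-U)^{-1}\Pi_Q\mathcal Ga .$$
The solution is holomorphic in $z$ and continuous in $t$. It satisfies $\|a-1\|_{H^s}\le ChQ^\tau$, so $\mathcal Ga=M_11+o(1)$ is bounded in $H^s$. Therefore
$$(M^{[N]}-1)a=h(1-\Pi_Q)\mathcal Ga=h\,\mathcal D_h(z,t)+O_{L^2}(hQ^{-s}),$$
where, by (M2),
$$\mathcal D_h(z,t)=\int\mathcal Ga\,d\mu=c_h+\frac i2z\int\mathsf l\,d\mu-2i\int\widehat K_t\,d\mu+o(1).$$
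Here $c_h$ is bounded and independent of $(z,t)$.

In a large fixed disc, $\mathcal D_h$ has exactly one zero $z_h(t)$, and
$$z_h(t)-z_h(0)=\frac{4\int(\widehat K_t-\widehat K_0)\,d\mu}{\int\mathsf l\,d\mu}+o(1).$$
Proposition 1 with $p>2d$ shows that the distance from $h^{-2}+z_h(t)$ to the spectrum is
$$O(Q^{-s}+h^{-1/2}R^{-\ell}+h^p)=o(h^{2d}).$$
By Lemma 2, $z_h(t)-z_h(0)\to0$. This proves (1). ∎

## 4. Resonant circles

### 4.1. A lemma on Hill operators

For a continuous complex $T$-periodic potential $V$, let $\mathsf c(y,z)$ and $\mathsf s(y,z)$ solve $-u''+Vu=zu$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. The discriminant is $\mathfrak D(z)=\mathsf c(T,z)+\mathsf s'(T,z)$. The eigenvalues for the condition $u(y+T)=e^{2\pi i\beta}u(y)$ are the zeros of $\mathfrak D-2\cos2\pi\beta$.

The next lemma is a form of Borg's theorem [Bo]. The end of its proof follows Bennewitz [Be].

**Lemma 3.** *Let $V_t$, $0\le t\le1$, be a continuous family of such potentials, and fix $\beta$. Suppose each zero of $\mathfrak D_0-2\cos2\pi\beta$ is a zero of every $\mathfrak D_t-2\cos2\pi\beta$, of at least the same order. Then $\mathfrak D_t=\mathfrak D_0$. If all the potentials are even, they are equal.*

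*Proof.* By Phragmén–Lindelöf, an entire function of order at most $1/2$ that tends to $0$ as $z\to\pm i\infty$ vanishes identically. By the usual asymptotics of $\mathsf c$ and $\mathsf s$, this applies to
$$\frac{\mathfrak D_t-2\cos2\pi\beta}{\mathfrak D_0-2\cos2\pi\beta}-1 .$$
This proves the first claim.

For even potentials, $\mathsf c_t(T)=\mathsf s_t'(T)=\mathfrak D/2$, so $\mathsf c_t'(T)\mathsf s_t(T)=\mathfrak D^2/4-1$. The zeros of $\mathsf s_t(T,\cdot)$ therefore lie in a fixed discrete set. By Rouché's theorem they are independent of $t$, with multiplicities. The same quotient argument gives $\mathsf s_t(T)=\mathsf s_0(T)$.

Put
$$\psi_t(y)=\mathsf c_t(y)-\frac{\mathsf c_0(T)}{\mathsf s_0(T)}\mathsf s_t(y)=\frac{\mathsf s_t(T-y)}{\mathsf s_t(T)} .$$
For fixed $0<y<T$, the entire function $\mathsf s_t\mathsf c_0-\mathsf s_0\mathsf c_t=\mathsf s_t\psi_0-\mathsf s_0\psi_t$ is $O(|z|^{-1/2})$ as $z\to\pm i\infty$. Hence it vanishes. Differentiating $\mathsf c_t/\mathsf s_t=\mathsf c_0/\mathsf s_0$ in $y$ gives $\mathsf s_t^2=\mathsf s_0^2$, so the potentials agree. ∎

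### 4.2. Reduction to the circle of orbits

Let $\mathcal T=\sum h^j\mathcal T_j$ be a formal series of operators, $P$ a projection and $P'=1-P$. If $P'\mathcal T_0P'$ is invertible on $\operatorname{Ran}P'$, set
$$A_P=P-(P'\mathcal TP')^{-1}P'\mathcal TP,\qquad\operatorname{Sch}_P\mathcal T=P\mathcal TA_P .$$
This Schur complement satisfies
$$PA_P=P,\qquad\mathcal TA_P=\operatorname{Sch}_P\mathcal T. \tag{5}$$

Let $\Lambda$ be a twisting resonant circle. Then $U^q$ is the scalar $e^{i(L/h+\mathrm{const})}$. We use the values $h=h_k$ for which $U^q=1$. Their reciprocals form an arithmetic progression.

The projection $\Pi=q^{-1}\sum_{i<q}U^i$ selects the $U$-invariant amplitudes. These are half-densities on $\mathcal Y$ with values in a flat line bundle. Its holonomy $e^{2\pi i\beta_k}$ is an action factor times a Maslov factor, so $\beta_k$ is affine in $k$.

Over a short arc of $\mathcal Y$, choose a flat frame on one of the $q$ sheets of $\mathcal L$ and transport it by $U$. Then $U$ is the cyclic permutation matrix, and each $M_j$ is a diagonal matrix of $h$-independent differential operators. By (M2),
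$$\mathcal S:=\frac{2iq}{hL}\operatorname{Sch}_\Pi(M-1)=\mathcal H_K-z+\sum_{j\ge1}h^j\mathcal S_j(z,K), \tag{6}$$
where
$$\mathcal H_K=\mathcal H_0+\frac4LW_K,\qquad\mathcal H_0=\frac{2iq}L\,\Pi M_1^0\Pi .$$
All the coefficients in (6) are scalar differential operators on $\mathcal Y$, independent of $k$.

**Lemma 4.** *In a suitable coordinate $y\in\mathbb R/T\mathbb Z$,*
$$\mathcal H_0=\pm(-i\partial_y+A(y))^2+V_0(y)$$
*with $A$ and $V_0$ real. If $\Lambda$ is reversible, we can arrange that $\mathfrak r(y)=-y$, and then $V_0$ is even.*

*Proof.* Take $K=0$ and $z=0$ throughout.

*Ellipticity.* We have $M^q=1+h\sum_{i<q}U^iM_1^0U^{-i}+O(h^2)$. On each sheet, the coefficient of $h$ is a nonzero constant times $\mathcal H_0$. The series $M^q$ describes the action on amplitudes of $((S^+)^{-1}S^-G)^q$, which quantizes $B^q$.

Conjugate locally by an elliptic Fourier integral operator taking $\Lambda$ to the zero section. Since the leading term of $M^q$ is $1$, this changes the principal symbol of the next term only by a change of coordinate. Now $B^q$ has a generating function $y\eta+\frac12\alpha(y)\eta^2+O(\eta^3)$, and twisting means $\alpha\ne0$. Expanding $e^{i\alpha\eta^2/2h}$ with $\eta=-ih\partial_y$ shows that the coefficient of $h$ has second-order part $-\frac i2\alpha\,\partial_y^2$. So $\mathcal H_0$ is elliptic of order two.

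*Symmetry.* Put $u_a=HJa$. For invariant amplitudes $a,b$, (2) and (4) give
$$u_a|_\Gamma=2Ja+O(h),\qquad\partial_\nu u_a=-iS^+JM_1^0a+O(h),$$
and hence
$$\langle\partial_\nu u_a,u_b\rangle_\Gamma=-L\langle\mathcal H_0a,b\rangle_{\mathcal Y}+O(h). \tag{7}$$
For any two of our approximate solutions or their complex conjugates, Green's formula gives
$$\langle\partial_\nu u,v\rangle_\Gamma=\langle u,\partial_\nu v\rangle_\Gamma+O(h^\infty). \tag{8}$$
Taking $a,b$ fixed and supported over a short arc shows that $\mathcal H_0$ is symmetric. Choose $y$ so that its leading coefficient is $\mp1$. This gives the stated form, and $y$ is unique up to $y\mapsto\pm y+\text{const}$.

*Reversal.* Complex conjugation changes the sign of phase functions. Hence $\overline{Ja}=J\mathcal Ra+O(h)$, where in flat frames $\mathcal Ra$ is $\overline{\mathfrak r^*a}$ times a locally constant phase.

Let $a$ be invariant and $b$ arbitrary. Then $\partial_\nu\overline{u_a}=O(1)$, while $h\partial_\nu u_b=iS^+J(1-U)b+O(h)$. So (8) gives $\langle\mathcal Ra,(1-U)b\rangle=O(h)$. It follows that $\mathcal Ra=a'+o(1)$, where $a'=\Pi\mathcal Ra$. Over a short arc, $a'=c_h\overline{\mathfrak r^*a}$ with $c_h$ independent of $a$ and $|c_h|\to1$.

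Thus $\overline{u_a}$ and $u_{a'}$ have the same boundary values up to $o(1)$, and both have bounded normal derivatives. For invariant $a,b$, (8) now gives, modulo $o(1)$,
$$\langle\partial_\nu\overline{u_a},\overline{u_b}\rangle=\langle\partial_\nu\overline{u_a},u_{b'}\rangle=\langle\overline{u_a},\partial_\nu u_{b'}\rangle=\langle u_{a'},\partial_\nu u_{b'}\rangle .$$
By (7), $\mathcal H_0$ commutes with $a\mapsto\overline{\mathfrak r^*a}$. So $\mathfrak r$ preserves $dy^2$. As it reverses orientation, it is $y\mapsto-y$ after a translation. Comparing coefficients shows that $A$ and $V_0$ are even. ∎

We remove $A$ by a gauge transformation. This adds a constant to all the $\beta_k$, and we keep the same notation. Let $\mathcal B$ be the closure of $\{\beta_k\}$ in $\mathbb R/\mathbb Z$. Since $\beta_k$ is affine in $k$, every point of $\mathcal B$ is a limit of $\beta_k$ along some sequence $k\to\infty$.

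### 4.3. The invariants

Fix $\beta_*\in\mathcal B$, $t_*\in[0,1]$ and an eigenvalue $e$ of $\mathcal H_{K_{t_*}}$ with Floquet exponent $\beta_*$. Conjugating by $e^{2\pi i\beta y/T}$, we regard all operators as acting on periodic functions and depending polynomially on $\beta$. Let $P$ be the eigenprojection of $e$, which has rank at most two. Let $\mathbb D$ be a closed disc about $e$ containing no other eigenvalue.

Suppose $z\in\mathbb D$, $\beta$ is near $\beta_*$, and $W_K$ is uniformly near $W_{K_{t_*}}$. Then $P'(\mathcal H_K-z)P'$ is invertible, and its inverse preserves smoothness. We obtain a formal series of matrices
$$\mathcal F=\operatorname{Sch}_P\mathcal S=\sum_jh^j\mathcal F_j(z,\beta,K).$$
The function $\det\mathcal F_0$ has $\operatorname{rank}P$ zeros in $\mathbb D$ and none on $\partial\mathbb D$. These zeros are the eigenvalues of $\mathcal H_K$ in $\mathbb D$. For $r=1,2$ define $\sigma_{r,j}$ by the formal expansion
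$$\frac1{2\pi i}\oint_{\partial\mathbb D}z^r\,\frac{\partial_z\det\mathcal F}{\det\mathcal F}\,dz=\sum_{j\ge0}h^j\sigma_{r,j}(\beta,K). \tag{9}$$

**Lemma 5.** *Let $K_t$ be continuous in $C^\infty(\Gamma,\mathbb R)$, with $t$ in a compact interval on which this construction applies. If the family is weakly isospectral, then $\sigma_{r,0}(\beta_*,K_t)$ is constant. If it is isospectral, then every $\sigma_{r,j}(\beta_*,K_t)$ is constant.*

*Proof.* Take $h=h_k$ and $\beta=\beta_k$ near $\beta_*$. At a zero of $\det\mathcal F^{[N]}$, choose a unit vector $\chi$ in the kernel and put $a=(A_\Pi A_P)^{[N+1]}\chi$. By (5), $P\Pi a=\chi$ and $(M^{[N+1]}-1)a=O(h^{N+2})$. All derivatives of $a$ are uniformly bounded.

Given any $p$, Proposition 1 with $\gamma=0$ and $N$ large puts $h^{-2}+z$ within $O(h^p)$ of the spectrum. Apply Lemma 2 to $\det\mathcal F^{[N]}$. Letting $\beta_k\to\beta_*$ gives the first claim.

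In the isospectral case we obtain, for every $N$,
$$\sum_{j\le N}h_k^j\big(\sigma_{r,j}(\beta_k,K_t)-\sigma_{r,j}(\beta_k,K_{t'})\big)=O(h_k^{N+1}).$$
Suppose the differences with $j<N$ vanish at all points of $\mathcal B$ near $\beta_*$. Divide by $h_k^N$ and let $\beta_k$ tend to any such point. The difference with $j=N$ vanishes there too, and induction finishes the proof. ∎

**Proof of Theorem B.** By Lemma 5, $e$ is the only eigenvalue of $\mathcal H_{K_t}$ in $\mathbb D$ for $t$ near $t_*$. Since $e$ and $t_*$ are arbitrary, each ordered eigenvalue with exponent $\beta_*$ is locally constant in $t$, hence constant. The orders of the corresponding zeros of $\mathfrak D_t-2\cos2\pi\beta_*$ are constant by Rouché's theorem.

Lemma 3 shows that the discriminant is constant. It determines the mean of the potential, because
$$\mathfrak D(\kappa^2)=2\cos\kappa T+\frac{\sin\kappa T}{\kappa}\int_0^TV\,dy+O(\kappa^{-2}).$$
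In the reversible case $V_0$ is even by Lemma 4, and $W_{K_t}$ is even because $\widehat K_t\circ\mathfrak r=\widehat K_t$. Lemma 3 then gives $W_{K_t}=W_{K_0}$. ∎

## 5. Sums over periodic orbits in an ellipse

After scaling, use elliptic coordinates $(\cosh y\cos x,\ \sinh y\sin x)$ with $0<x<\pi$ and $|y|\le Y$. The upper and lower boundary arcs are $y=\pm Y$. The metric is $(\sin^2x+\sinh^2y)(dx^2+dy^2)$. On unit covectors $\xi\,dx+\eta\,dy$, the billiard flow has the first integral
$$\iota=\sin^2x-\xi^2=\eta^2-\sinh^2y .$$
With $b=\sinh Y$ and $w(x)=\sqrt{\sin^2x+b^2}$, we have
$$\widehat K=\frac{wK}{\sqrt{b^2+\iota}} . \tag{10}$$

We use only the levels $0<\iota<1$. Reparametrize time so that $\dot x=\xi$ and $\dot y=\eta$. Then $x$ oscillates in $\{\sin^2x\ge\iota\}$, while $y$ runs from one arc to the other.

Let $\phi\in\mathbb R/\mathbb Z$ be the normalized time of the oscillation, measured from its left turning point. The position $x=\mathsf x(\phi,\iota)$ is real-analytic and even in $\phi$. It satisfies $\mathsf x(\phi+\frac12,\iota)=\pi-\mathsf x(\phi,\iota)$, and $\partial_\phi\mathsf x>0$ for $0<\phi<\frac12$. The billiard map exchanges the two arcs and adds to $\phi$ the number
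$$\rho(\iota)=\int_{-Y}^Y\frac{dy}{\sqrt{\sinh^2y+\iota}}\ \Bigg/\ 2\!\int_{\sin^2x>\iota}\frac{dx}{\sqrt{\sin^2x-\iota}} .$$

As $\iota\to0$, both integrals are asymptotic to $\log(1/\iota)$, so $\rho\to\frac12$. As $\iota\to1$, $\rho\to\frac1{2\pi}\int_{-Y}^Y\operatorname{sech}y\,dy<\frac12$. So the analytic function $\rho$ is nonconstant.

Call a level *good* if $\rho\in\mathbb Q$ and $\rho'\neq0$ there. Its circles are resonant and twisting. They are also reversible, since $\mathfrak r$ acts by $\phi\mapsto-\phi$.

Let $\mathcal N$ be the space of $F\in C^\infty(\Gamma,\mathbb C)$ whose sum over the reflection points of every periodic orbit on every good level is zero.

**Proposition 6.** *The space $\mathcal N$ is finite-dimensional.*

It is not zero. Rigid motions preserve the lengths of orbits, so $\mathcal N$ contains the normal component of each Killing field divided by $w$.

*Proof.* The space $\mathcal N$ is invariant under both reflections, so we treat each of the four parity classes separately. Regard $F$ as a function on the upper arc $0<x<\pi$. Its values on the lower arc are $\varepsilon F$, and $F(\pi-x)=\varepsilon'F(x)$, where $\varepsilon,\varepsilon'\in\{\pm1\}$. Put $f(\phi,\iota)=F(\mathsf x(\phi,\iota))$. On a good level of period $q$,
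$$\sum_{j=0}^{q-1}\varepsilon^jf(\phi+j\rho,\iota)=0. \tag{11}$$

We shall find compact intervals $I_1$ exhausting $(0,\pi)$, each with constants $C$ and $s_0$ independent of $F$, such that
$$\sup_{I_1}|F^{(N)}|\le(CN)^N\|F\|_{C^{s_0}(I_1)}\qquad(N>s_0). \tag{12}$$
This suffices. The case $N=s_0+1$, with the theorems of Arzelà–Ascoli and Riesz, shows that the restrictions to $I_1$ form a finite-dimensional space. The full estimate shows that $F$ is analytic on $(0,\pi)$, so restriction to $I_1$ is injective.

**Step 1: an identity near the turning points.** Choose a good level $\iota_0$ with $2\rho(\iota_0)=p/r$ in lowest terms, $r\ge2$, and $\varepsilon^r(\varepsilon')^p=1$. Such levels are dense: one of $\varepsilon,\varepsilon',\varepsilon\varepsilon'$ equals $1$, and each of the three parity classes of reduced fractions is dense.

The summand in (11) then has period $r$ in $j$, so the sum over $0\le j<r$ vanishes. Put
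$$x_1=\mathsf x(\tfrac1{8r},\iota_0),\qquad x_0=\mathsf x(\tfrac1{4r},\iota_0),\qquad I_i=[x_i,\pi-x_i].$$
Taking $\iota_0$ small and $r$ large, the intervals $I_1$ exhaust $(0,\pi)$.

If $\frac1{8r}\le\phi\le\frac1{4r}$ and $0<j<r$, then $\operatorname{dist}(\phi+j\rho,\frac12\mathbb Z)\ge\frac1{4r}$. Hence
$$F(x)=-\sum_{0<j<r}\varepsilon^jF(\kappa_j(x))\qquad(x_1\le x\le x_0), \tag{13}$$
where the $\kappa_j$ are analytic near $[x_1,x_0]$ and map it into $I_0$.

**Step 2: an identity on $I_0$.** Choose a compact interval of levels inside $(\sin^2x_1,\sin^2x_0)$ on which $\rho'\ne0$. Parametrize it by $\rho\in\mathcal J$. On these levels $\mathsf x$ takes values in $I_1$. There is also a function $\varphi$, analytic near $I_0\times\mathcal J$, with $\mathsf x(\varphi(x,\rho),\rho)=x$.

Let $f_m(\rho)$ be the Fourier coefficients of $f$ in $\phi$. For $\chi\in C_c^\infty(\operatorname{int}\mathcal J)$ with $\int\chi=1$, set
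$$\Psi(\phi,\rho)=\chi(\rho)\big(f(\phi,\rho)-f_0(\rho)\big),\qquad\Phi_k(x)=\int\Psi(\varphi(x,\rho)+k\rho,\rho)\,d\rho .$$
By (11), $f_m(\rho)=0$ whenever $m\ne0$ and $\varepsilon e^{2\pi im\rho}=1$. Poisson summation gives
$$\sum_{k\in\mathbb Z}\varepsilon^k\Phi_k(x)=\sum_{m\ne0}\frac1{|m|}\sum_{\rho:\ \varepsilon e^{2\pi im\rho}=1}\chi(\rho)f_m(\rho)e^{2\pi im\varphi(x,\rho)}=0 .$$
Since $f$ is smooth, these series converge absolutely with all $x$-derivatives. As $\Phi_0-F$ is constant,
$$F^{(s)}=-\sum_{k\ne0}\varepsilon^k\Phi_k^{(s)}\quad\text{on }I_0\qquad(s\ge1). \tag{14}$$

**Step 3: setting up the estimates.** Suppose $|u^{(i)}|\le CD^i$ for $i\le s$. Suppose $\kappa$ is real on the real axis and holomorphic, with $|\kappa'|\le A$, in the disc of radius $\delta_0$ about $x$. Replace $u$ by its Taylor polynomial at $\kappa(x)$ and apply Cauchy's inequality:
$$|(u\circ\kappa)^{(s)}(x)|\le C\inf_{\delta\le\delta_0}s!\,\delta^{-s}e^{AD\delta}\le C(eAD+es/\delta_0)^s . \tag{15}$$
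The last bound comes from $\delta=s/(AD+s/\delta_0)$.

We will split (14) at a large integer $k_0$. Below, $A$ denotes constants independent of $k_0$, and $C\ge1$ denotes constants that may depend on $k_0$. Neither depends on $F$, $N$, $s$, or on the integer $s_0\ge2$, which is chosen last.

Normalize $\|F\|_{C^{s_0}(I_1)}\le1$ and fix $N>s_0$. Let $Q\ge N$ be minimal such that $|F^{(s)}|\le Q^s$ on $I_1$ for all $s\le N$. We use Ehrenpreis cutoffs $\chi=\chi_N$, which exist in any given interval and satisfy $|\chi^{(i)}|\le C(CN)^i$ for $i\le N$ [Hö, Theorem 1.4.2]. By (15) and Leibniz's rule,
$$|\partial_\rho^i\Psi|\le CD^i\quad(i\le N),\qquad D=AQ+CN .$$
For $i\le2$ the normalization gives the better bound $CN^2$. In the next two steps, $2\le s\le N$.

**Step 4: the terms $0<|k|\le k_0$.** The $k$-th reflection point has coordinate $X_k(x,\rho)=\mathsf x(\varphi(x,\rho)+k\rho,\rho)$. For fixed $x$ it is not constant on any interval of $\rho$. Indeed, the $k$-th reflection point is an analytic function of the initial angle in $(0,\pi)$, and it goes $|k|$ times around $\Gamma$ as that angle varies.

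So each point of $I_0$ has a neighbourhood, and an associated subinterval of $\mathcal J$, on whose product $\partial_\rho X_k\ne0$ for all these $k$. Finitely many such neighbourhoods cover $I_0$. On each, take $\chi$ supported in a fixed compact part of the associated subinterval.

Use $X_k$ as the integration variable in $\Phi_k$. The $x$-derivatives then fall only on $\chi$ and on analytic functions. By (15),
$$|\Phi_k^{(s)}|\le C(CN)^s .$$

**Step 5: the terms $|k|>k_0$.** For large $k_0$, the equation $\psi=\rho+\varphi(x,\rho)/k$ has a solution $\rho=\rho_k(x,\psi)$. It is holomorphic on a fixed complex neighbourhood of $I_0\times\mathcal J$, where $|\rho_k-\psi|\le A/|k|$. Then
$$\Phi_k(x)=\int\Psi(k\psi,\rho_k(x,\psi))\,\partial_\psi\rho_k(x,\psi)\,d\psi .$$
Taylor's formula in the second argument gives, at any $x_*$,
$$\Phi_k^{(s)}(x_*)=\sum_{i=0}^s\frac1{i!}\int(\partial_\rho^i\Psi)(k\psi,\rho_k(x_*,\psi))\,c_i(\psi)\,d\psi,$$
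where
$$c_i(\psi)=\partial_x^s\Big[(\rho_k(x,\psi)-\rho_k(x_*,\psi))^i\,\partial_\psi\rho_k(x,\psi)\Big]_{x=x_*}.$$

Cauchy's inequality gives $|c_i|\le2\,s!\,\delta^{-s}(A\delta/|k|)^i$ for $\delta\le\delta_0$. For $i\ge2$ we have $|k|^{-i}\le(k_0/k)^2k_0^{-i}$. As in (15), these terms contribute at most
$$Ck^{-2}(eAD/k_0+Cs)^s .$$

For $i=0,1$, Cauchy's inequality gives $|c_i|+|c_i'|\le(Cs)^s/|k|$. The function $\partial_\rho^i\Psi$ has mean zero in $\phi$, so it has a periodic primitive. One integration by parts in $\psi$ gains another factor $1/|k|$ and involves at most two $\rho$-derivatives of $\Psi$. These terms contribute at most
$$Ck^{-2}N^2(Cs)^s\le Ck^{-2}(CN)^s .$$

**Step 6: closing the estimate.** Summing in (14) gives
$$|F^{(s)}|\le C(AQ/k_0+CN)^s\qquad(0\le s\le N) \tag{16}$$
on $I_0$. The cases $s=0,1$ follow from the normalization. By (13), (15) and parity, (16) also holds on $I_1$, with new constants $A$ and $C$.

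Now fix $k_0\ge4A$, and then fix $s_0$ with $2^{s_0}\ge C$. For $s_0<s\le N$, (16) gives $|F^{(s)}|\le(Q/2+2CN)^s$. For $s\le s_0$ this holds by the normalization. Minimality of $Q$ yields $Q\le Q/2+2CN$, that is, $Q\le4CN$. This proves (12). ∎

## 6. Proof of Theorem C

Let $\mathcal V=w^{-1}\mathcal N$, a finite-dimensional complex vector space with some norm $|\cdot|$. By (10), it consists of the $v$ with $W_v=0$ on all good levels. Theorem B gives $K_t-K_0\in\mathcal V$.

For each good level fix an exponent $\beta_*\in\mathcal B$. Since $\mathcal H_{K_0+v}=\mathcal H_{K_0}$ for $v\in\mathcal V$, the construction of §4.3 with $t_*=0$ applies on all of $K_0+\mathcal V$. By (M1), each $\sigma_{r,j}(\beta_*,K_0+v)$ is a polynomial in $v$.

Let $Z\subset\mathcal V$ be the algebraic set defined by
$$\sigma_{r,j}(\beta_*,K_0+v)=\sigma_{r,j}(\beta_*,K_0) \tag{17}$$
for all good levels, all eigenvalues $e$, and all $r,j$. By Lemma 5, $K_t-K_0\in Z$. A bounded complex affine algebraic set is finite. Since $K_t$ is continuous, it suffices to prove that $Z$ is bounded.

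Suppose instead that, along a sequence in $Z$,
$$|v|\to\infty,\qquad v/|v|\to v_\infty\neq0 .$$

**The terms of highest degree.** Fix a good level. Define functions $\Theta_j(v)$ on $\mathcal Y$ by
$$\frac{2i}{hL}\Bigg(\prod_{\varrho\in y}\frac{1-ih\widehat v(\varrho)}{1+ih\widehat v(\varrho)}-1\Bigg)=\sum_{j\ge0}h^j\Theta_j(v)(y). \tag{18}$$
Each $\Theta_j(v)$ is even in $y$ and homogeneous of degree $j+1$ in $v$. On $\mathcal V$ we have $\Theta_0(v)=4W_v/L=0$.

By (M3), the top part of $M$ is $\mathsf RU$, where $\mathsf R$ is the diagonal matrix of the factors in (18). Since $U$ is a cyclic permutation,
$$\det(1-\mathsf RU)=1-\det\mathsf R,\qquad\det\big((1-U)|_{\ker\Pi}\big)=q .$$
A scalar Schur complement equals the full determinant divided by the determinant of the complementary block. So the terms of highest degree in (6) sum to
$$\Big(\sum_jh^j\Theta_j\Big)\Big(1+\sum_{j\ge1}h^jb_j\Big),$$
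where $b_j$ is a function on $\mathcal Y$, homogeneous of degree $j$ in the Robin function. Consequently, for $j\ge1$,
$$\mathcal S_j(z,K_0+v)=\Theta_j(v)+\sum_{1\le i<j}\Theta_i(v)\,b_{j-i}(v)+O(|v|^j). \tag{19}$$
The error is a differential operator of fixed order whose coefficients are $O(|v|^j)$ in every $C^s$ norm, locally uniformly in $z$.

**Claim: $\Theta_j(v_\infty)=0$ for all $j$.** Suppose $\Theta_{j_0}(v_\infty)\ne0$ for some $j_0\ge1$. Define $\eta>0$ by
$$\eta^{-1}=\max_{1\le j\le j_0}\|\Theta_j(v)\|_\infty^{1/j}\ \ge\ c\,|v|^{1+1/j_0}.$$
Then $\eta|v|\to0$. For $j>j_0$ we have $\eta^j\Theta_j(v)=O(|v|^{1-j/j_0})\to0$.

For $j\le j_0$, the functions $\eta^j\Theta_j(v)$ are bounded in a finite-dimensional space of smooth even functions. Along a subsequence they converge to functions $\Theta_j^*$, which are not all zero by the choice of $\eta$. Set $\Theta_j^*=0$ for $j>j_0$. By (19),
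$$\eta^j\mathcal S_j(z,K_0+v)\to\Theta_j^*\qquad(j\ge1).$$

Substitute $h=\eta\zeta$ in (6) and (9). The series $\mathcal S$ converges, coefficient by coefficient in $\zeta$, to
$$\mathcal H_{K_0}+\Theta^*(\zeta)-z,\qquad\Theta^*(\zeta)=\sum_{j=1}^{j_0}\zeta^j\Theta_j^* .$$
The coefficient of $\zeta^j$ in (9) depends continuously on finitely many coefficients of $\mathcal S$. By (17) it equals $\eta^j\sigma_{r,j}(\beta_*,K_0)$, which tends to zero for $j\ge1$.

For the limiting family, the series (9) converges for small $\zeta$, and we have just shown that it is constant. So $e$ is the only eigenvalue of $\mathcal H_{K_0}+\Theta^*(\zeta)$ in $\mathbb D$ for small $\zeta$.

Let $\mathfrak D_\zeta$ be the discriminant of the corresponding Hill operator. By Rouché's theorem, each zero of $\mathfrak D_0-2\cos2\pi\beta_*$ persists with the same order for small $\zeta$. Since $\mathfrak D_\zeta$ is entire in $\zeta$, it persists with at least that order for every $\zeta$. The potentials are even, so Lemma 3 gives $\Theta^*(\zeta)=0$ for $0\le\zeta\le1$. This contradiction proves the claim.

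**Conclusion.** For $v_\infty$, the product in (18) equals $1$ on every periodic orbit of every good level. Taking its formal logarithm gives
$$\sum_{\varrho\in y}\widehat{v_\infty}(\varrho)^j=0\qquad\text{for all odd }j .$$
By (10), all odd powers of $F=wv_\infty$ lie in $\mathcal N$. By Proposition 6 they are linearly dependent, so $F$ takes only finitely many values. Since $\Gamma$ is connected, $F$ is constant, and a constant in $\mathcal N$ is zero.

This contradicts $v_\infty\ne0$. Hence $Z$ is finite and $K_t=K_0$ for all $t$. ∎
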